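# Tight Bounds for While Programs with Decrement, Addition and Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the worst-case running time and output value of non-deterministic programs that reset, copy, add, multiply and decrement natural numbers. Control flow is arbitrary and no loop bounds are supplied: a loop may run while its counters last, and other parts of the program may refill them. Ben-Amram and Hamilton computed tight polynomial bounds for the sub-language in which every loop comes with a bound. We show that for the full language, polynomial boundedness is decidable, in fact PSPACE-complete, and that every polynomially bounded quantity has a computable bound which is tight up to a constant factor. These bounds need not be polynomials. They are products of rational powers of $N,\log N,\log\log N,\dots$, and $N^{7/2}$ and $N^3/\log N$ both occur. When all values in the program are polynomially bounded, the logarithms disappear, and we also compute multivariate bounds for polynomially related inputs.

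## 1. Introduction

To bound the running time of a program, an analyzer has to follow two kinds of quantities. Counters go down, and limit the number of iterations. Other values go up, and are used to set the counters. An analysis is *complete* for a class of programs if it always finds the true order of growth.

Each kind of quantity has a complete analysis of its own. In size-change systems [LJB01] values are never added or multiplied, and the worst-case running time can be computed up to a constant factor [CDZ14]. In the *core language* of Ben-Amram, Jones and Kristiansen [BJK08], values are added and multiplied freely, but every loop carries an explicit bound. For this language Ben-Amram and Hamilton showed how to compute tight polynomial bounds [BH20], and then how to do so in polynomial space [BH21]. Finding the loop bounds is left to a separate, incomplete, analysis.

In this paper we give a complete analysis of a language with both features. We replace the bounded loop of the core language by unrestricted iteration, `repeat`, and add an instruction `dec X`, which subtracts one and cannot be executed when `X` is zero. Three examples show what changes. In each, all variables start at $N$.

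First, separate bounds for the individual loops no longer suffice:

```
S := 0;
repeat { dec X; choose { S := S+U } or { repeat { dec S } } }
```

The outer loop can run $N$ times, and the inner one $\Theta(N^2)$ times in a single visit. Yet the total is $\Theta(N^2)$. A complete analysis must discover such amortization.

Secondly, a counter can be spent in competing ways:

```
Y := U*U*U;
repeat {
  dec X; A := U;
  repeat { dec X; A := A+U };
  A := A*A; B := Y;
  repeat { dec A; dec B }
}
```

A round that spends $a$ units of `X` can run its last loop $\min(a^2N^2,N^3)\le aN^{5/2}$ times, with equality at $a=\sqrt N$. The running time is $\Theta(N^{7/2})$.

Thirdly, exponential growth can affect a polynomially bounded result. In the last program, start with `Y := U*U`, replace `A := A+U` by `A := A+A`, and delete the squaring. A round now yields $\min(2^{a-1}N,N^2)$ iterations. The best yield per unit is obtained near $a=\log N$, and the running time is $\Theta(N^3/\log N)$.

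We prove that fractional powers and iterated logarithms account for everything that can happen in the polynomial range, and that their exponents can be computed.

## 2. Preliminaries

### 2.1. Notations

Logarithms are to base 2 unless indicated, and $\log^{(i)}$ is the $i$-fold logarithm, with $\log^{(0)}N=N$. Vectors are rows, and $\mathbf 1$ is the all-ones vector. Comparisons, minima and real powers of vectors and matrices are taken entry by entry. We write $\otimes$ for the max-times product,
$$(A\otimes B)[i,j]=\max_k A[i,k]\,B[k,j].$$

### 2.2. The language

A *program* has variables $\mathtt X_1,\dots,\mathtt X_n$ ranging over $\mathbb N$. It is a finite directed multigraph of *locations*, with an entry location and a set of exit locations. Each edge carries one of the instructions

```
skip    X := 0    X := Y    X := Y+Z    X := Y*Z    dec X
```

We use structured notation for such graphs: `choose` is a branch, and `repeat {C}` runs `C` any number of times. The core-language command `loop X {C}` is `T := X; repeat { dec T; C }`, with `T` fresh. The guard `X > 0` is `T := X; dec T`. The guard `X = 0` can be over-approximated by `X := 0`, as in lossy counter machines [May03].

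### 2.3. Semantics

A path $u$ is *executable from* a state $y$ if, when its instructions are performed starting from $y$, every `dec` is applied to a value of at least 1. The final state is then denoted by $u(y)$. We use these notions for non-negative real states too. Increasing $y$ preserves executability and does not decrease $u(y)$.

## 3. Formal Statement of the Problem and our Results

For $x\in\mathbb N^n$, let $\mathrm{Time}(x)$ be the supremum of the lengths of paths that start at the entry and are executable from $x$. Let $\mathrm{Val}(x)$ be the supremum of $u(x)_n$ over those paths that also end at an exit, with $\sup\emptyset=0$. Both functions are monotone and may be infinite.

Throughout, $f$ denotes either of them, and $f(N)$ abbreviates $f(N\mathbf 1)$. A program is *feasible* if one polynomial in the input bounds all the values occurring in its executions.

**Theorem 3.1.** *Deciding whether $f$ is polynomially bounded is PSPACE-complete. If it is not, there is $\varepsilon>0$ such that $f(N)\ge 2^{N^\varepsilon}$ for all large $N$.*

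**Theorem 3.2.** *If $f$ is polynomially bounded and not identically zero, one can compute rational numbers $\beta_0,\dots,\beta_r$ such that*
$$f(N)=\Theta\Big(N^{\beta_0}(\log N)^{\beta_1}\cdots(\log^{(r)}N)^{\beta_r}\Big).$$

**Theorem 3.3.** *If, in addition, the program is feasible, then $f(N)=\Theta(N^{\beta_0})$. Moreover, for every integer $\Delta\ge2$ one can compute finitely many monomials $m_{ij}$, with rational exponents, such that*
$$f(x)=\Theta\big(\max_i\min_j m_{ij}(x)\big)$$
*uniformly over the inputs with $\min x$ large enough and $\max x\le(\min x)^\Delta$.*

The polynomial-space claim concerns Theorem 3.1 only. Section 9 shows that the restriction on the inputs in Theorem 3.3 is needed, and that adding the instruction `X := X+1` destroys decidability.

## 4. Properties of the Language

### 4.1. Linear programs

Call a program *linear* if it contains neither resets nor products.

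**Lemma 4.1.** *Given a program and $f$, one can construct a linear program, with a constant number of additional variables, whose function $\mathrm{Val}$ equals the original $\mathrm{Val}(x)$, respectively $x_1\cdot\mathrm{Time}(x)$, on positive inputs. Its locations have names of polynomial length, and the edges leaving a location are computable in polynomial time. If the original program is feasible and $f$ is polynomially bounded, the new program is feasible.*

*Proof.* To measure time, begin with `U := X₁; K := 0` and follow every original instruction by `K := K+U`. Make every original location an exit, and let `K` be the output.

Replace each `X := Y*Z` by

```
T := Y; R := 0; repeat { dec T; R := R+Z }; X := R
```

This code can produce the product and nothing larger. By monotonicity, $\mathrm{Val}$ is unchanged.

Finally, as in [BP16], record in the location the set of variables known to be zero. An assignment whose result is known to be zero becomes `skip` and adds its target to the set. Any other assignment loses its zero summands and removes its target from the set. Delete decrements of variables in the set. A location ceases to be an exit if the output is in the set.

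Under the last hypothesis of the lemma, none of these steps introduces a super-polynomial value. ∎

From now on the program is linear and $f=\mathrm{Val}$. The initial values of the new variables are irrelevant, and we set them to $x_1$. We assume that all locations are reachable and that the entry is not an exit. We also assume that some exit exists, since otherwise $f=0$.

### 4.2. Threads

If decrements are ignored, an edge $a$ acts as $y\mapsto yA_a$, where $A_a$ is a non-negative integer matrix with no zero column. For a path $u$, let $A_u$ be the product of these matrices.

View $A_a$ as a bipartite multigraph, with $A_a[i,j]$ arcs from $i$ to $j$. If $a$ decrements $\mathtt X_k$, *mark* the arc from $k$ to $k$. A *thread* across $u$ is a connected sequence of arcs, one for each edge of $u$. Thus $A_u[i,j]$ counts the threads from $i$ to $j$. If there is exactly one, let $B_u[i,j]$ be its number of marks. Otherwise let $B_u[i,j]=0$.

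**Lemma 4.2.** *Let $u$ be executable from $y$, and let $z\ge0$.*

1. *$u$ is executable from $y+z$, and $u(y+z)=u(y)+zA_u$.*
2. *If a thread from $i$ to $j$ has $b$ marks, then $y_i-b\le u(y)_j\le (yA_u)_j-b$.*
3. *If $uv$ is executable from $y$, then $v$ is executable from $yA_u$.*
4. *If $uv$ is a path and $v$ is executable from $zA_u$, then $uv$ is executable from $y+z$.*

*Furthermore, every path $v$ is executable from $|v|\mathbf 1$.*

*Proof.* Part 1 holds because the instructions are affine. For part 2, follow the thread. The actual value drops by one at a marked arc and does not drop elsewhere. The deficit, compared with the computation that ignores decrements, grows by one at a marked arc and does not shrink elsewhere. Part 3 follows from $u(y)\le yA_u$, and part 4 from part 1. Lastly, an instruction lowers the least entry of the state by at most one. ∎

### 4.3. Types

The *type* of a non-empty path $u$ consists of its two endpoints, $\min(A_u,2)$ and $\min(B_u,1)$. A unique thread across $uv$ splits into unique threads across $u$ and $v$. Hence the types of $u$ and $v$ determine the type of $uv$. The types, with a zero for edge sequences that are not paths, form a finite semigroup.

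We apply Simon's factorization forest theorem [Sim90]. It gives a number $h$, for which nine times the size of the semigroup suffices, with the following property. Every non-empty path has a factorization tree of height at most $h$, whose leaves are edges, and in which each internal node either has two children or has children that are all of the same idempotent type. We fix this $h$.

For an idempotent type $e$, let $e[i,j]\in\{0,1,2\}$ be its truncated thread count, and let $\bar e$ be the matrix $\min(e,1)$. Write $i\to j$ if $e[i,j]\ne0$. This relation is transitive. Let
$$S=\{k: k\to k\}$$
be the set of *self-dependent* variables. Such a variable is *simple* if $e[k,k]=1$, and *doubling* otherwise.

**Lemma 4.3.** *Let $e$ be an idempotent type.*

1. *If $i\to j$, then $i\to k\to j$ for some $k\in S$.*
2. *If $e[i,j]=1$, there is a simple variable $k(i,j)$ such that, in any product of two or more paths of type $e$, the thread from $i$ to $j$ occupies $k(i,j)$ at every junction.*
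3. *In a feasible program, $e$ has no doubling variable.*

*Proof.* (1) A thread across $n+2$ paths of type $e$ occupies some variable at two junctions.

(2) Take $k$ from part 1. Some thread occupies $k$ at all junctions, and it is the only thread from $i$ to $j$, since the product has type $e$. The case of three factors shows that $k$ is simple.

(3) Let $v$ have type $e$, and let $u$ lead to it from the entry. By Lemma 4.2, executing $uv^t$ from $(|uv^t|+1)\mathbf 1$ would leave at least $2^t$ in a doubling variable. ∎

## 5. Algorithmic Ideas

**Schedules.** An execution may behave differently in every iteration of a loop. We replace it by a *schedule*, an expression in which every loop repeats a fixed body $t$ times. The values produced and the decrements needed are then, up to constants, maxima of monomials in the parameters of the schedule. If schedules of bounded size suffice, the worst case is the value of an optimization problem with finitely many unknowns.

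**Repeating a good iteration.** To make a loop uniform, we pick an iteration with a good ratio of gain to cost, and repeat it. The obstacle is that this iteration consumes counters filled by earlier iterations, which in turn depend on still earlier ones.

**Why the dependence ends.** Ignoring decrements, every value is at least $N$. To raise a counter to $\lambda$ we therefore need only $\lambda/N$ threads. We will show that producing these threads requires counters of size only $\lambda/N$. If we care only about values up to $N^d$, the chain of requirements ends after $d$ steps. This is where the absence of small constants is used.

## 6. Schedules

### 6.1. Definitions

**Definition 6.1.** A *schedule* $E$ has a type, a *gain* matrix $G_E$ and a *drain* matrix $D_E$. The entry $D_E[i,j]$ is zero unless the type has exactly one thread from $i$ to $j$. There are three forms.

- An edge $a$ is a schedule, with $G_a=\min(A_a,1)$ and $D_a=B_a$.
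- If $E$ ends where $E'$ starts, then $EE'$ is a schedule of the product type, and $G_{EE'}=G_E\otimes G_{E'}$. If the unique thread from $i$ to $j$ occupies $k$ at the junction, then $D_{EE'}[i,j]=\max(D_E[i,k],D_{E'}[k,j])$.
- Let $E$ have an idempotent type $e$. Let $t\ge1$ be real, and for each doubling $k$ let $\rho_k$ satisfy
$$1\le\rho_k\le(2G_E[k,k])^t.\tag{1}$$
Then the *loop* $L=E^{t,\rho}$ is a schedule of type $e$, with
$$G_L[i,j]=\begin{cases}t\,G_E[i,j]&\text{if } i,j\in S,\ i\ne j,\\ \rho_i&\text{if } i=j\text{ is doubling},\\ \bar e[i,j]&\text{otherwise.}\end{cases}$$
If $e[i,j]=1$ and $k=k(i,j)$, then $D_L[i,j]=\max(D_E[i,k],\,tD_E[k,k],\,D_E[k,j])$.

The *shape* of a schedule is obtained by erasing the parameters $t,\rho$. Its *size* is the size of its syntax tree, and its *depth* is the nesting depth of its loops.

By induction, $G_E$ and $D_E$ are non-zero exactly where $A_u$ and $B_u$ are, for any path $u$ of the same type. Each non-zero entry is a maximum of products of distinct parameters, given by a formula that depends only on the shape. In particular it is at least 1.

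**Definition 6.2.** We define when a vector $g\ge\mathbf 1$ *funds* a schedule.

- It funds every edge.
- It funds $EE'$ if it funds $E$ and $g\otimes G_E$ funds $E'$.
- It funds $E^{t,\rho}$ if $\bar g=g\otimes\bar e$ funds $E$, and $tD_E[l,l]\le\bar g_l$ for every simple $l$.

Funding is preserved when $g$ increases. Gain, drain and funding do not depend on how a product is bracketed.

### 6.2. Soundness

**Lemma 6.3.** *For every shape there is a constant $K$ with the following property. Each schedule $E$ of this shape has a path $v$ of the same type such that $A_v\ge G_E$, $B_v\le KD_E$, and $v$ is executable from $Kg$ whenever $g$ funds $E$.*

*Proof.* We use induction on the shape. Edges are immediate. For a product, concatenate the two paths and add the two constants, using Lemma 4.2(4).

Consider $L=E^{t,\rho}$, and let $v,K$ serve for $E$. Fix a path $z$ of type $e$, independent of the parameters. Let $T=2\lceil t\rceil\le4t$ and $v'=zv^T$.

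*Gain.* For distinct $i,j\in S$, a thread can pass from $i$ to $j$ in any of the $T$ copies of $v$. Hence $A_{v'}[i,j]\ge T A_v[i,j]$. For doubling $k$ we have $A_v[k,k]\ge\max(2,G_E[k,k])$, so $A_{v'}[k,k]\ge(2G_E[k,k])^t\ge\rho_k$. Also $A_{v'}\ge\bar e$.

*Drain.* If $e[i,j]=1$ and $k=k(i,j)$, then
$$B_{v'}[i,j]=B_z[i,k]+(T-1)B_v[k,k]+B_v[k,j]\le(|z|+5K)D_L[i,j].$$

*Executability.* Let $g$ fund $L$, so that $v$ is executable from $K\bar g$. Start at $6K\bar g$. We claim that after each of $0,\dots,T$ copies of $v$, the state $y$ satisfies
$$y\ge K\bar g,\qquad y_k\ge2K\bar g_k\quad(k\in S).$$
From such a state $v$ is executable, and $v(y)\ge(y-K\bar g)A_v$ by Lemma 4.2(1). For every $j$, Lemma 4.3(1) gives $k\in S$ with $k\to j$ and $\bar g_k\ge\bar g_j$. Hence $v(y)_j\ge K\bar g_j$. If $k$ is doubling, the same inequality gives $v(y)_k\ge2K\bar g_k$. If $k$ is simple, Lemma 4.2(2) bounds its total loss over all copies by
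$$TB_v[k,k]\le4KtD_E[k,k]\le4K\bar g_k.$$
This proves the claim. Since $gA_z\ge\bar g$, Lemma 4.2(4) shows that $v'$ is executable from $(|z|+6K)g$. ∎

### 6.3. Completeness

The next lemma is the main step of the paper.

**Lemma 6.4.** *For every integer $d\ge1$ there are a constant $C\ge1$ and a computable $M$ with the following property. Let $N\ge1$, $1\le\lambda\le N^d$ and $g\ge N\mathbf 1$, and let $u$ be a non-empty path executable from $g$. Then there is a schedule $E$ of the same type as $u$, of size at most $M$ and depth at most $h$, with all parameters $\rho_k\le\lambda$, such that*

- *(a) $\min(A_u,\lambda)\le C\,G_E$;*
- *(b) $D_E\le C\min(B_u,\lambda)$;*
- *(c) $C\min(g,\lambda)$ funds $E$.*

We call $E$ a *$\lambda$-summary* of $(u,g)$.

*Proof.* We use induction on the height of a factorization tree of $u$, for all $\lambda$ and $g$ together. The depth of $E$ will not exceed that height. The symbol $\lesssim$ hides factors that depend only on the program, $d$ and the height. We say that $y$ *nearly funds* $E$ if $y$, multiplied by such a factor, funds $E$.

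An edge is its own summary. Suppose that $u=u'u''$. By Lemma 4.2(3) and induction, both $(u',g)$ and $(u'',gA_{u'})$ have $\lambda$-summaries. Their product is a $\lambda$-summary of $(u,g)$. Indeed, (b) follows by splitting the unique thread. Parts (a) and (c) follow from
$$\min(AA',\lambda)\le n\cdot\big(\min(A,\lambda)\otimes\min(A',\lambda)\big),\tag{2}$$
which holds for matrices or vectors whose non-zero entries are at least 1. This argument handles any bounded number of factors.

It remains to treat a node with at least $n(d+5)$ children, all of an idempotent type $e$.

**Step 1: blocks.** Group the children into *blocks* $u_0,\dots,u_m$, where $m\ge d+4$, each containing between $n$ and $2n$ children. Put
$$g^s=gA_{u_0\cdots u_{s-1}},\qquad g^*=g^m.$$
By the product case, $(u_s,g^s)$ has a $\mu$-summary $E_s(\mu)$ for every $1\le\mu\le\lambda$.

Call the endpoints of the children *cuts*. A variable that a thread occupies at two cuts belongs to $S$. So a thread across a block $v$ occupies some $k\in S$ at some cut, which splits $v$ as $v'v''$. Since $k\to k$, we have $A_{v'}[i,k]\le A_v[i,k]$ and $A_{v''}[k,j]\le A_v[k,j]$. Writing $\Pi$ for the diagonal 0/1 matrix that selects $S$, we obtain
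$$A_v\lesssim A_v\Pi A_v\quad\text{for every block }v.\tag{3}$$
For $k\in S$, the entry $g^s_k$ is non-decreasing in $s$. Hence (3) gives
$$g^s\lesssim g^*\Pi A_{u_{s-1}}\qquad(1\le s\le m).\tag{4}$$
For simple $l$, Lemma 4.2(2), applied to $u_1\cdots u_{m-1}$ and the state $g^1$, gives
$$b_l:=\sum_{s=1}^{m-1}B_{u_s}[l,l]\le g^*_l.\tag{5}$$

**Step 2: windows.** Put $\mu_r=\max(1,\mu/N^r)$. Then $\mu_0=\mu$, $\mu_d=1$ and $(\mu_r)_1=\mu_{r+1}$. We have
$$\min(p,\mu)\cdot\min(a,\mu_1)\ge\min(pa,\mu)\qquad(p\ge N,\ a\ge1).\tag{6}$$
This is clear if $p\ge\mu$ or $a\le\mu_1$. Otherwise the left side is $p\mu_1\ge\mu$.

Call $y\ge\mathbf 1$ *$\mu$-ready* if $y_k\gtrsim\min(g^*_k,\mu)$ for all $k\in S$. Multiplying by $\bar e$, or by the gain of a schedule of type $e$, does not decrease the entries in $S$, and so preserves readiness. By (4) and (6),
$$y\text{ is }\mu\text{-ready}\ \Longrightarrow\ y\otimes G_{E_{s-1}(\mu_1)}\gtrsim\min(g^s,\mu).\tag{7}$$

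For $d+1\le s\le m-2$, define the *window* $v_s=u_su_{s+1}u_{s+2}$ and the schedule
$$W_s(\mu)=E_{s-d}(\mu_d)\cdots E_{s-1}(\mu_1)\ \ E_s(\mu)E_{s+1}(\mu)E_{s+2}(\mu).$$
Its last three factors form a $\mu$-summary of $(v_s,g^s)$.

Every $\mu$-ready vector nearly funds $W_s(\mu)$. The first factor needs only a constant, because $\mu_d=1$. By (7), applied with thresholds $\mu_{d-1},\dots,\mu_0$, each of the first $d$ factors supplies what is needed next.

Let $c_{s,l}=\sum_{r=s-d}^{s+2}B_{u_r}[l,l]$. For $k\in S$, any $j$, and simple $l$, we have
$$G_{W_s(\mu)}[k,j]\gtrsim\min(A_{v_s}[k,j],\mu),\qquad D_{W_s(\mu)}[l,l]\lesssim\min(c_{s,l},\mu).\tag{8}$$

**Step 3: counting threads.** Let $w=u_{d+1}\cdots u_{m-1}$. The windows inside $w$ are the $v_s$ with $s\in I=\{d+1,\dots,m-3\}$. By (5),
$$\sum_{s\in I}c_{s,l}\le(d+3)b_l.\tag{9}$$
For distinct $k,k'\in S$, put
$$H_{kk'}=\sum_{s\in I}A_{v_s}[k,k'],\qquad H_{kk}=A_w[k,k].$$
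We claim that for all $k,k'\in S$,
$$A_w[k,k']\lesssim\max\ H_{k_0k_0}\prod_{i=1}^rH_{k_{i-1}k_i}H_{k_ik_i},\tag{10}$$
where the maximum ranges over sequences $k=k_0,\dots,k_r=k'$ of distinct elements of $S$.

To see this, follow a thread up to the last cut at which it occupies $k_0$. Continue to the next cut at which it occupies an element $k_1$ of $S$, and call this segment a *hop*. Then go to the last cut at which it occupies $k_1$, and so on.

The interior cuts of a hop carry distinct variables outside $S$. A hop therefore spans fewer than $n$ children, and lies within a window. With its two end cuts fixed, a hop from $k_{i-1}$ to $k_i$ inside $v_s$ can be chosen in at most $A_{v_s}[k_{i-1},k_i]$ ways. A window has boundedly many cuts, so there are $\lesssim H_{k_{i-1}k_i}$ such hops in all. Once the hops are fixed, the segment from $k_i$ to $k_i$ can be chosen in at most $H_{k_ik_i}$ ways. This proves (10).

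For doubling $k$ we also have
$$\log H_{kk}\lesssim\sum_{s\in I}\log A_{v_s}[k,k].\tag{11}$$
Indeed, consider the threads from $k$ to $k$ across $w$. There are at most $n$ choices of variable at each block boundary. With these fixed, the piece across a block extends, in a fixed way, to a thread from $k$ to $k$ across the window centered on that block. For the first and last blocks, use the first and last windows. The piece can thus be chosen in at most $A_{v_s}[k,k]$ ways, for the corresponding $s$. Each window is used at most three times, and $A_{v_s}[k,k]\ge2$. This gives (11).

**Step 4: one loop for each pair.** For $k,k'\in S$ with $k\to k'$, we construct a loop $L=L_{kk'}(\mu)$ which is nearly funded by every $\mu$-ready vector and satisfies
$$G_L[k,k']\gtrsim\min(H_{kk'},\mu),\qquad D_L[l,l]\lesssim\min(b_l,\mu)\quad(l\text{ simple}).\tag{12}$$

Let $a_s=A_{v_s}[k,k']$. Put $\sigma_s=\log a_s$ if $k=k'$ is doubling, and $\sigma_s=a_s$ otherwise. Then $\sigma_s\ge1$. Let $\sigma=\sum_{s\in I}\sigma_s$, and draw $s\in I$ with probability $\sigma_s/\sigma$. By (9), the expectation of
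$$\sum_{l:\,b_l>0}\frac{\sigma}{\sigma_s}\cdot\frac{c_{s,l}}{b_l}$$
is at most $n(d+3)$. Also $c_{s,l}=0$ when $b_l=0$. We can therefore fix one $s$ such that $(\sigma/\sigma_s)c_{s,l}\lesssim b_l$ for all simple $l$. Set
$$\nu=\min(a_s,\mu),\qquad t=c\cdot\min(\sigma/\sigma_s,\ \mu/\nu),\qquad L=W_s(\nu)^{t,\rho},$$
where the constant $c\ge1$ and the parameters $\rho$ are chosen below.

By (8) and (5),
$$D_L[l,l]=t\,D_{W_s(\nu)}[l,l]\lesssim\min(tc_{s,l},\,t\nu)\lesssim\min(b_l,\mu)\le\min(g^*_l,\mu).$$
This is the drain bound in (12). Together with Step 2, it also shows that every $\mu$-ready vector nearly funds $L$.

For the gain, note that either $t=c\mu/\nu$, or else $\mu/\nu>1$, in which case $\nu=a_s$ and $t=c\sigma/\sigma_s$. Let $\gamma=G_{W_s(\nu)}[k,k']$, so that $\gamma\ge1$ and $\gamma\gtrsim\nu$.

- If $k\ne k'$, then $G_L[k,k']=t\gamma\gtrsim t\nu\ge\min(\sigma,\mu)$, and $\sigma=H_{kk'}$.
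- If $k=k'$ is simple, then $G_L[k,k]=1=H_{kk}$.
- If $k=k'$ is doubling, use $\log(2\gamma)\gtrsim\log(2\nu)$ and $(\mu/\nu)\log(2\nu)\ge\log\mu$. They give $t\log(2\gamma)\gtrsim c\min(\sigma,\log\mu)$, with a hidden factor independent of $c$. By (11), a large enough $c$ ensures $(2\gamma)^t\ge\min(H_{kk},\mu)$. We let $\rho_k$ be this minimum.

All other parameters $\rho$ of the new loop are 1. This establishes (12).

**Step 5: assembly.** Let $Z(\mu)$ be the product of all the loops $L_{kk'}(\mu)$, in any order, written out $2n$ times. By (10) and (12),
$$G_{Z(\mu)}[k,k']\gtrsim\min(A_w[k,k'],\mu)\qquad(k,k'\in S).\tag{13}$$
We define
$$E=E_0(\lambda)\cdots E_{d+1}(\lambda)\ \ Z(\lambda_d)\cdots Z(\lambda_1)Z(\lambda_0)\ \ W_{m-2}(\lambda).$$
Its first $d+2$ factors form a $\lambda$-summary of $(p,g)$, where $p=u_0\cdots u_{d+1}$. Applying (3) to $u_{d+1}$ and to $u_{m-1}$, we get
$$g^*\lesssim gA_p\Pi A_w,\qquad A_u\lesssim A_p\,\Pi A_w\Pi\,A_{v_{m-2}}.\tag{14}$$

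Part (a) follows from (14), (13), (8) and (2).

For (b), let $e[i,j]=1$ and $k=k(i,j)$. Then
$$B_u[i,j]=B_{u_0}[i,k]+b_k+B_{u_m}[k,j].$$
The first factor of $E$ is $E_0(\lambda)$ and the last is $E_m(\lambda)$. Every factor between them is either a loop from Step 4 or some $E_s(\mu)$ with $1\le s<m$, so its drain at $[k,k]$ is $\lesssim\min(b_k,\lambda)$. Taking the maximum along the thread gives (b).

For (c), start from $\min(g,\lambda)$ and multiply by the gains of the successive factors. The summary of $p$ is nearly funded. After it, entry $k\in S$ remains $\gtrsim\min((gA_p)_k,\lambda)$. The vector reaching $Z(\lambda_d)$ is $\lambda_d$-ready, since $\lambda_d=1$. By (13), (6) and (14), the vector after $Z(\lambda_{r+1})$ is $\lambda_r$-ready. Thus every $Z(\lambda_r)$ is nearly funded, and so is $W_{m-2}(\lambda)$.

Finally, the construction adds one level of loops. It uses a number of summaries of children that is bounded by an explicit polynomial in $n$ and $d$. Iterating this bound $h$ times yields $M$. ∎

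## 7. Computing the Bounds

### 7.1. A finite optimization problem

Fix $d$ and take $M$ from Lemma 6.4, increasing it if necessary so that some entry-to-exit path is a schedule of size at most $M$. Let $x\ge\mathbf 1$ be real and $N=\min x$. A *candidate for $x$* is a schedule from the entry to an exit, of size at most $M$, with all $\rho_k\le N^d$, that is funded by $x$. Define
$$\Phi(x)=\sup\big\{\min\big(N^d,(x\otimes G_E)_n\big): E\text{ is a candidate for }x\big\}.$$
This function is monotone, and $1\le\Phi(x)\le N^d$.

**Lemma 7.1.** *For every constant $K\ge1$, we have $\Phi(Kx)=O(\Phi(x))$, uniformly as $N\to\infty$.*

*Proof.* It suffices to show $\Phi(x)=O(\Phi(x/2))$. Put $\kappa=2^{M+1}$, $\theta=1-\log\kappa/\log N$ and $r=d\log N$. Take $N$ so large that $\theta>0$ and $r^{1-\theta}\le2$. Note that $x^\theta\le x/\kappa$.

In a candidate for $x$, replace every $t$ by $2t^\theta$ and every $\rho_k$ by $\rho_k^\theta$. Each gain entry $G$ becomes some $G'\ge G^\theta$. Condition (1) is preserved: since $\log\rho_k\le r$, we have
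$$\theta\log\rho_k\le\min(t,r)\cdot\theta\log(2G)\le2t^\theta\log(2G'),$$
where $G$ is the relevant diagonal gain of the loop body. Each quantity $tD$ in a funding condition becomes at most $2^M(tD)^\theta$. The new schedule is therefore funded by $2^Mx^\theta\le x/2$, and is a candidate for $x/2$. Consequently $\Phi(x/2)\ge\Phi(x)^\theta\ge\Phi(x)/\kappa^d$. ∎

**Lemma 7.2.** *$\min(f(x),N^d)=\Theta(\Phi(x))$, uniformly as $N=\min x\to\infty$.*

*Proof.* Let $u$ be an entry-to-exit path executable from $x$. An $N^d$-summary of $(u,x)$ is a candidate for $Cx$. Since $u(x)\le xA_u$, Lemma 6.4(a) gives $\min(f(x),N^d)=O(\Phi(Cx))$.

Conversely, let $K$ serve in Lemma 6.3 for all shapes of size at most $M$, and put $x'=x/(K+1)$. A candidate $E$ for $x'$ yields a path $v$ executable from $Kx'$. By Lemma 4.2(1), $v(x)\ge x'A_v\ge x'\otimes G_E$. Hence $f(x)\ge\Phi(x')$. Now apply Lemma 7.1. ∎

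We pass to logarithms, with unknowns $\tau=\log t$ and $\delta=\log\rho_k$. For a fixed shape, the logarithm of each non-zero gain or drain entry is a maximum of sums of unknowns. Thus the objective and the funding conditions can be expressed with addition and order alone. The only other condition is the upper bound in (1), which reads
$$\delta\le2^\tau(1+\gamma),\qquad\text{where }\gamma=\log G_E[k,k].\tag{15}$$

### 7.2. Univariate bounds

We need the optimum only up to an additive constant, and at that precision (15) belongs to a decidable theory.

A *centripetal contraction group* is an ordered abelian group with a surjective, odd, non-decreasing map $\chi$ such that:

- $0<\chi(a)<a$ whenever $a>0$;
- $\chi(a)=\chi(b)$ whenever $0<a\le b\le qa$ for some integer $q$.

**Theorem 7.3** (Kuhlmann [Kuh94]; see also [Ang19, Theorem 4]). *The theory of non-trivial divisible centripetal contraction groups, in the language $\{0,+,-,<,\chi\}$, is complete and decidable, and admits quantifier elimination.*

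Let $\mathbb R^*$ be a non-principal ultrapower of $\mathbb R$ over $\mathbb N$. Let $\Gamma$ be its additive group modulo the finite elements, and write $[a]$ for the class of $a$. Define $\chi[a]=[\log(1+a)]$ for $a\ge0$, and extend $\chi$ to an odd map. Then $\Gamma$ is a model of the above theory. Moreover, $q|\chi(a)|<|a|$ for every non-zero $a\in\Gamma$ and every integer $q$.

Put $\varphi(\xi)=\log\Phi(2^\xi\mathbf 1)$. Let $\eta(\xi,y)$ be the formula which says that, for some entry-to-exit shape of size at most $M$, there are unknowns $\tau\ge0$ and $0\le\delta\le d\xi$ such that:

- the logarithmic funding conditions hold for the input $2^\xi\mathbf 1$;
- $y$ is at most the logarithmic objective;
- $\chi(\delta)\le\tau+\chi(\gamma)$ holds in place of each condition (15).

**Lemma 7.4.** *For every positive infinite $\xi\in\mathbb R^*$, the largest $y\in\Gamma$ satisfying $\eta([\xi],y)$ is $[\varphi(\xi)]$.*

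*Proof.* By transfer, there is a candidate with parameters in $\mathbb R^*$ whose logarithmic objective is at least $\varphi(\xi)-1$. Condition (15) implies $\log(1+\delta)\le1+\tau+\log(1+\gamma)$. So the classes of its unknowns witness $\eta([\xi],[\varphi(\xi)])$.

Conversely, take witnesses for $\eta([\xi],y)$ and choose non-negative representatives. All conditions hold up to finite errors. Adding a large enough real constant to every $\tau$ makes (15) hold exactly, since no $\gamma$ decreases. The funding conditions and the bounds $\delta\le d\xi$ still have only finite errors. These are removed by adding a real constant $c$ to $\xi$. Hence $y\le[\varphi(\xi+c)]$, which equals $[\varphi(\xi)]$ by Lemma 7.1. ∎

**Lemma 7.5.** *There are rationals $\beta_0,\dots,\beta_r$ such that, for every positive $\xi\in\Gamma$, the largest $y$ satisfying $\eta(\xi,y)$ is $\sum_i\beta_i\chi^i(\xi)$.*

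*Proof.* Fix $\xi>0$, and let $y_0$ be the largest solution. Let $\Lambda$ be the rational span of $\xi,\chi(\xi),\chi^2(\xi),\dots$. The sign and the $\chi$-value of an element of $\Lambda$ are those of its leading term. Thus $\Lambda$ is closed under $\chi$.

By Theorem 7.3 we may assume that $\eta$ is quantifier-free, and that its atomic formulas compare terms with 0. Let $a_1,\dots,a_s$ list these terms and all arguments of $\chi$ in them. Each $a_j$ is $q_jy$, for an integer $q_j$, plus an integer combination of $\xi$ and of terms $\chi(a_i)$ with $a_i$ a proper subterm.

Suppose that $a_j(y_0)\ne0$ whenever $q_j\ne0$. Choose $\varepsilon>0$ in $\Gamma$ with $2|q_j|\varepsilon\le|a_j(y_0)|$ for all such $j$. By induction on subterms, passing from $y_0$ to $y_0+\varepsilon$ changes $a_j$ by $q_j\varepsilon$, and changes neither its sign nor its $\chi$-value. Then $y_0+\varepsilon$ is a solution, a contradiction.

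So $a_j(y_0)=0$ for some $j$ with $q_j\ne0$. From now on, evaluate all terms at $y_0$. It follows that $y_0$, and hence every $a_i$, lies in the rational span of $\xi,\chi(a_1),\dots,\chi(a_s)$.

Suppose that some $\chi(a_j)$ lies outside $\Lambda$, and choose such a $j$ with $|a_j|$ largest. Then $a_j\ne0$, and $a_j=b+b'$, where $b\in\Lambda$ and $b'$ is a rational combination of values $\chi(a_i)$ with $|a_i|\le|a_j|$. Thus $2|b'|<|a_j|$. This gives $\chi(a_j)=\chi(b)\in\Lambda$, a contradiction. We conclude that $y_0\in\Lambda$.

For any other $\xi'>0$, the linear map sending $\chi^i(\xi)$ to $\chi^i(\xi')$ is an isomorphism of substructures. By quantifier elimination it preserves all formulas. So the same coefficients serve for $\xi'$. ∎

*Proof of Theorem 3.2.* For a given tuple $\beta$, the conclusion of Lemma 7.5 is a sentence of a decidable theory, after clearing denominators. We find $\beta$ by enumeration.

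By Lemma 7.4, the difference $\varphi(\xi)-\sum_i\beta_i\log^{(i)}\xi$ is finite at every positive infinite $\xi$. It is therefore bounded for large real $\xi$. Taking $\xi=\log N$ in Lemma 7.2, we obtain
$$\min(f(N),N^d)=\Theta\Big(\prod_i(\log^{(i)}N)^{\beta_i}\Big).$$
Perform this computation for $d=1,2,\dots$ until $\beta_0<d$. This happens eventually, because $f$ is polynomially bounded. At that point the minimum equals $f(N)$ for all large $N$. For running time, Lemma 4.1 tells us to divide the result by $N$. ∎

**Example 7.6.** Iterated logarithms do occur. In the third program of the introduction, add `V := V+U` to the last loop, so that `V` reaches $\Theta(N^4/\log N)$. Append a second copy of the original program, with a fresh `X`, with `Y` set to $N^4$, and with `A := V` in place of `A := U`. About $\log\log N$ doublings now raise `A` to `Y`. The running time is $\Theta(N^5/\log\log N)$.

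### 7.3. Multivariate bounds

*Proof of Theorem 3.3.* By Lemmas 4.1 and 4.3(3), there are no doubling variables, and so no conditions (15). The function
$$\psi(\xi_1,\dots,\xi_n)=\log\Phi(2^{\xi_1},\dots,2^{\xi_n})$$
is then definable in $(\mathbb R,0,+,<)$. Quantifier elimination for this structure presents it, effectively, as a homogeneous piecewise linear function with rational coefficients. In particular $\Phi(N\mathbf 1)$ is a rational power of $N$, which gives $f(N)=\Theta(N^{\beta_0})$.

Now choose $d>\Delta\beta_0$. If $\max x\le N^\Delta$, then $f(x)\le f(N^\Delta)<N^d$ for large $N$. On these inputs Lemma 7.2 gives $f(x)=\Theta(\Phi(x))$.

Regard $\psi$ as a function of the original inputs, on the closed convex cone given by $0\le\xi_i\le\Delta\xi_j$ for all $i,j$. Being monotone and homogeneous, it is continuous there. A continuous piecewise linear function on a closed convex domain is a maximum of minima of its linear pieces [Ovc02]. We find such a representation by testing the finitely many possibilities. Exponentiating, and dividing by $x_1$ in the case of running time, gives the monomials. ∎

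## 8. PSPACE-Completeness of Polynomial Boundedness

The search over $d$ halts only if $f$ is polynomially bounded. To decide this, we replace exponents by coarser integer *levels*.

### 8.1. Levels

For each idempotent type $e$, add a self-loop $e^\sharp$ at its location. A *flat run* is a path in the enlarged graph. It acts on vectors $\ell\in\{1,2,\dots,\infty\}^n$ as follows.

An ordinary edge $a$ sets $\ell'_j=\max\{\ell_i:A_a[i,j]\ne0\}$.

For $e^\sharp$, call a simple variable $l$ a *counter* if the thread from $l$ to $l$ carries a mark. Let $\ell_*$ be the least level of a counter, or $\infty$ if there is none. Then $\ell'_j$ is the maximum of the following terms:

- $\ell_i$, for each $i\to j$;
- $\ell_k+1$ and $\ell_*+1$, for each $k\in S\setminus\{j\}$ with $k\to j$, provided that $j\in S$;
- $\infty$, if $j$ is doubling.

Let $R^*$ be the supremum of the final level of $\mathtt X_n$ over all flat runs from the entry to an exit, started at $\ell=\mathbf 1$.

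**Lemma 8.1.** *If $R^*=\infty$, then $f(N)\ge2^{N^\varepsilon}$ for some $\varepsilon>0$ and all large $N$.*

*Proof.* Fix an integer $R\ge1$. In every step, $\min(\ell',R)$ is determined by $\min(\ell,R)$. So some flat run of length $m=O(R^n)$ reaches an exit with output level at least $R$.

Replace each $e^\sharp$ in it by the loop $z^{t,\rho}$, where $z$ is a fixed path of type $e$, $t=R\cdot2^{\min(\ell_*,R)}$, and every $\rho_k=2^R$. Condition (1) holds. Start from $2\cdot\mathbf 1$ and multiply by the successive gains. By induction, the current vector $g$ and the current levels satisfy $g_j\ge2^{\min(\ell_j,R)}$ for all $j$. Here we use that $a+b\ge\max(a,b)+1$ for $a,b\ge1$. It follows that each step is funded by $Rg$.

The steps have finitely many possible shapes. Apply Lemma 6.3 to each step separately, with a common $K$, and concatenate the paths. By Lemma 4.2(4), the result is executable from $2KRm\mathbf 1$. By Lemma 4.2(1), it outputs at least $2^R$ when started from $(2KRm+2)\mathbf 1$. Thus $f(O(R^{n+1}))\ge2^R$, and monotonicity finishes the proof. ∎

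**Lemma 8.2.** *If $R^*<\infty$, then $f$ is polynomially bounded.*

*Proof.* Turn schedules into flat runs by
$$a^\flat=a,\qquad(EE')^\flat=E^\flat E'^\flat,\qquad(E^{t,\rho})^\flat=z\,E^\flat e^\sharp,$$
where $z$ is a path of type $e$. Define $F(0)=1$, $F(r)=(hr+1)F(r-1)$ and $F(\infty)=\infty$. Fix $N>1$, and say that $\ell$ *covers* $g$ if $g_i\le N^{F(\ell_i)}$ for all $i$.

*Claim.* Let $E$ have depth at most $q\le h$. Suppose that $g$ funds $E$, that $\ell$ covers $g$, and that $E^\flat$ takes $\ell$ to $\ell'$. If $G_E[i,j]\ne0$ and $\ell'_j<\infty$, then $\ell_i\le\ell'_j$ and
$$\log_NG_E[i,j]\le q\,(\ell'_j-\ell_i)\,F(\ell'_j-1).\tag{16}$$

Note first that the claim implies that $\ell'$ covers $g\otimes G_E$. If $\ell_i=\ell'_j$, the gain is 1. Otherwise
$$\log_N(g_iG_E[i,j])\le(1+h\ell'_j)F(\ell'_j-1)=F(\ell'_j).$$

Levels do not decrease along threads, which gives $\ell_i\le\ell'_j$. We prove (16) by induction on $E$. Edges are trivial. For a product, the preceding remark lets us apply the hypothesis to both factors, and the two level differences add up.

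For a loop with body $E_0$, only distinct $i,j\in S$ need attention. Let $\ell^1$ and $\ell^2$ be the levels after $z$ and after $E_0^\flat$. On $S$ we have $\ell\le\ell^1\le\ell^2\le\ell'$. Also $\ell^1$ covers $\bar g$. By induction,
$$\log_NG_{E_0}[i,j]\le(q-1)(\ell'_j-\ell_i)F(\ell'_j-1).$$
The rule for $e^\sharp$ gives $\ell'_j\ge\ell_i+1$. Since $\ell'_j$ is finite, it also gives a counter $l$ with $\ell^2_l\le\ell'_j-1$. By funding,
$$t\le tD_{E_0}[l,l]\le\bar g_l\le N^{F(\ell'_j-1)}.$$
The gain of the loop is $tG_{E_0}[i,j]$, so (16) follows. This proves the claim.

The function $F$ does not depend on $d$, so we may take $d=F(R^*)+1$. Every entry-to-exit execution from $N\mathbf 1$ has an $N^d$-summary $E$ funded by $CN\mathbf 1$. The claim, with $CN$ in place of $N$, gives $(CN\mathbf 1\otimes G_E)_n\le(CN)^{d-1}$. By Lemma 6.4(a), $\min(f(N),N^d)=O(N^{d-1})$. Hence $f(N)=O(N^{d-1})$. ∎

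### 8.2. Complexity

A *distance automaton* is a non-deterministic finite automaton with transition weights 0 and 1. The value of an accepted word is the least weight of an accepting run. Whether these values are bounded can be decided in PSPACE [LP04, Kir05].

*Proof of Theorem 3.1.* Lemmas 8.1 and 8.2 give the dichotomy. For membership in PSPACE, we must decide whether $R^*<\infty$.

In each step of a flat run, select one term from the maximum defining each $\ell'_j$. This can only lower the levels, and a suitable selection leaves them unchanged. After selection, the step has the form
$$\ell'_j=\min_i(\ell_i+\Omega[i,j]),\qquad\Omega\in\{0,1,\infty\}^{n\times n}.$$

A non-deterministic machine can print exactly the sequences of matrices that arise from entry-to-exit flat runs, in space polynomial in the *original* program. It stores the current location, as in Lemma 4.1. To use $e^\sharp$, it guesses a cycle edge by edge, maintains its type, and checks idempotence.

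Call a string *valid* if it is an accepting computation history of this machine, with the printed matrices included, followed by any amount of padding. We take the union of three distance automata of polynomial size:

- The first accepts the invalid strings with weight 0, by guessing a local error, as in [MS72].
- The second follows a sequence of finite entries through the printed matrices, ending at $n$, and pays their sum.
- The third accepts every string, with weight equal to its length.

On a valid string, the union returns the smaller of its length and the selected output level minus one. Because of the padding, its values are bounded if and only if $R^*<\infty$.

For hardness we reduce, as in [BH21], from termination of input-free Boolean programs, which is PSPACE-complete [Jon97]. Represent a Boolean variable by two variables, holding $(\mathtt U,0)$ or $(0,\mathtt U)$. Negation swaps them, and each branch of a conditional starts with the appropriate guard `X > 0`. For $\mathtt U\ge1$, the running time is bounded by a constant if the Boolean program terminates, and is infinite otherwise. The first step of Lemma 4.1 transfers hardness to $\mathrm{Val}$. ∎

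## 9. Two Limits on Extensions

**Unrelated inputs.** The following program, with output `A`, is feasible:

```
A := U;
repeat { dec W; T := A; A := U; repeat { dec T; dec Z; A := A+U } }
```

A round can raise `A` from $a$ to $u(a+1)$, and no value of `A` exceeds $u(z+1)$. To allow $k$ inner iterations in the last round, the earlier rounds need at most $k/u,k/u^2,\dots$ iterations. For large inputs, the worst-case output is therefore $\Theta(\min(u^{w+1},uz))$. No maximum of minima of monomials has this order on all large inputs.

**Increments.** The following is an instance of the budget technique for lossy counter machines [May03].

**Proposition 9.1.** *With the instruction `X := X+1`, polynomial boundedness of the running time is undecidable.*

*Proof.* Take a deterministic two-counter machine that starts with empty counters and empties them before halting. Simulate it repeatedly. Each round resets the two counters and sets a clock `K := U`, which is decremented at every simulated step. An increment takes one unit from a variable `B`, and a decrement returns one. The zero branch of a test resets the counter.

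If the machine halts, faithful rounds can be repeated forever once $N$ is large. If it does not, every completed round resets a non-zero counter. This lowers the sum of `B` and the two counters, which never increases. The running time is then $O(N^2)$. ∎

## 10. Related Work

The closest work is that on the core language. Polynomial boundedness was decided in [BJK08], with resets in [Ben10], and for flowcharts annotated with loop bounds in [BP16]. Tight bounds were obtained in [BH20, BH21]. On that sub-language these two papers give more than we do: their multivariate bounds hold for all large inputs, and [BH21] computes them in polynomial space. We take from [BH20] the use of factorization forests and of self-dependent variables. The gain of a loop in Definition 6.1 is a numerical version of their generalization operator.

Threads come from size-change termination [LJB01]. Colcombet, Daviaud and Zuleger [CDZ14] proved that terminating size-change systems have running time $\Theta(N^\alpha)$ for a computable rational $\alpha$. Their analysis of max-plus automata is the precedent for replacing arbitrary words by nested powers. Zuleger [Zul15] obtained integer exponents for a deterministic subclass. Our language expresses size-change systems in which each new value has at most one constraint. General size-change systems need a minimum operator, so the two models are incomparable.

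For vector addition systems with states, polynomial running time is decidable and its degree is a computable integer [BCK+18, Zul20]. These systems have increments, but cannot copy, add or multiply variables. Tools such as KoAT [BEF+16, LMG26] and Loopus [SZV17] handle the interaction of decreasing and growing values in more general programs, without a completeness guarantee.

The counting argument in Step 3 is modeled on the analysis of polynomial ambiguity in finite automata [WS91]. Contraction groups were introduced in the study of ordered exponential fields [Kuh94].

## 11. Conclusion

Complete bound analysis for programs with addition and multiplication does not require loop bounds to be given. With unrestricted control flow and decrements, polynomial boundedness is PSPACE-complete, and the exact order of growth of every polynomially bounded running time or output can be computed. The reason is that, for values up to $N^d$, every execution is matched within constant factors by a schedule of bounded size.

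Several questions remain open:

1. What is the complexity of computing the exponents?
2. Do the results survive the addition of `X := min(Y,Z)`, which would cover all size-change systems?
3. What form do tight multivariate bounds take for infeasible programs, or for unrelated inputs?

## References

[Ang19] J. L. Ángel Bautista. The precontraction group of the field of logarithmic transseries $\mathbb T_{\log}$. arXiv:1903.12042, 2019.

[BCK+18] T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný, D. Velan, F. Zuleger. Efficient algorithms for asymptotic bounds on termination time in VASS. *LICS*, 2018.

[BEF+16] M. Brockschmidt, F. Emmes, S. Falke, C. Fuhs, J. Giesl. Analyzing runtime and size complexity of integer programs. *ACM TOPLAS* 38(4), 2016.

[Ben10] A. M. Ben-Amram. On decidable growth-rate properties of imperative programs. *DICE*, 2010. arXiv:1005.0518.

[BH20] A. M. Ben-Amram, G. Hamilton. Tight polynomial worst-case bounds for loop programs. *LMCS* 16(2), 2020.

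[BH21] A. M. Ben-Amram, G. Hamilton. Tight polynomial bounds for loop programs in polynomial space. *LMCS* 17(4), 2021.

[BJK08] A. M. Ben-Amram, N. D. Jones, L. Kristiansen. Linear, polynomial or exponential? Complexity inference in polynomial time. *CiE*, 2008.

[BP16] A. M. Ben-Amram, A. Pineles. Flowchart programs, regular expressions, and decidability of polynomial growth-rate. *VPT*, EPTCS 216, 2016.

[CDZ14] T. Colcombet, L. Daviaud, F. Zuleger. Size-change abstraction and max-plus automata. *MFCS*, 2014.

[Jon97] N. D. Jones. *Computability and Complexity from a Programming Perspective*. MIT Press, 1997.

[Kir05] D. Kirsten. Distance desert automata and the star height problem. *RAIRO Theor. Inform. Appl.* 39(3), 2005.

[Kuh94] F.-V. Kuhlmann. Abelian groups with contractions I. *Contemporary Mathematics* 171, 1994.

[LJB01] C. S. Lee, N. D. Jones, A. M. Ben-Amram. The size-change principle for program termination. *POPL*, 2001.

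[LMG26] N. Lommen, É. Meyer, J. Giesl. KoAT: Automatic complexity and termination analysis of integer programs. arXiv:2606.28542, 2026.

[LP04] H. Leung, V. Podolskiy. The limitedness problem on distance automata: Hashiguchi's method revisited. *Theor. Comput. Sci.* 310, 2004.

[May03] R. Mayr. Undecidable problems in unreliable computations. *Theor. Comput. Sci.* 297, 2003.

[MS72] A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT*, 1972.

[Ovc02] S. Ovchinnikov. Max-min representation of piecewise linear functions. *Beiträge zur Algebra und Geometrie* 43(1), 2002.

[Sim90] I. Simon. Factorization forests of finite height. *Theor. Comput. Sci.* 72, 1990.

[SZV17] M. Sinn, F. Zuleger, H. Veith. Complexity and resource bound analysis of imperative programs using difference constraints. *J. Autom. Reasoning* 59(1), 2017.

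[WS91] A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theor. Comput. Sci.* 88, 1991.

[Zul15] F. Zuleger. Asymptotically precise ranking functions for deterministic size-change systems. *CSR*, 2015.

[Zul20] F. Zuleger. The polynomial complexity of vector addition systems with states. *FoSSaCS*, 2020.
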